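\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dconv}{\Rightarrow}
\newcommand{\indd}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}\sloppy
\title[Invariance principles for the Karlin model]{A short proof of the invariance principles for the randomized Karlin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durieu and Wang proved that the randomized occupancy and odd-occupancy processes of Karlin's infinite urn scheme converge, jointly with their two components, to decompositions of a time-changed Brownian motion and of a fractional Brownian motion. They also proved that the first components converge for every fixed choice of signs. We give one short proof of all these results, under the original assumptions. After a negligible number of boxes is discarded, the law of the counts at finitely many times is at most $1+o(1)$ times its Poisson counterpart. This inequality transfers both the Gaussian limit and the moment bound for tightness from sums of independent variables to the urn scheme. No chaining, coupling or random change of time is needed.
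\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In an infinite urn scheme, balls are placed independently in boxes labeled by $\N=\{1,2,\dots\}$, box $k$ being chosen with probability $p_k$. The study of this scheme goes back to \citet{Bah60}, and is surveyed by \citet{GHP07}. For regularly varying $(p_k)_{k\ge1}$, \citet{Kar67} proved central limit theorems for the number of occupied boxes and for the number of boxes holding an odd number of balls.

Functional versions are due to \citet{DW16}. They attached a random sign to each box, and split each of the two signed counts into its conditional mean given the signs and a remainder. The two parts converge jointly to independent self-similar Gaussian processes, and the remainder converges even when the signs are frozen. These results are Theorems~\ref{thm:Z}--\ref{thm:quenched} below. For a recent application to the Ewens--Pitman model, see \citet{Wan26}.

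The proof in \citep{DW16} has two stages. First, the balls are thrown at the arrival times of a Poisson process, which makes the boxes independent, and tightness is obtained by chaining. Second, the original model is recovered by a random change of time. This displaces the centering, and the displacement has to be estimated uniformly in time. Later papers keep these two stages. \citet{DSW20} shorten the moment estimate by Rosenthal's inequality, and retain the chaining and the change of time. \citet{CZ22}, extending \citep{CK16}, treat the unsigned counts without chaining. They prove tightness of the Poissonized process sampled at integer times, bound its oscillations between integers, and then couple the two models. \citet{GW25} carry out the two stages for general weighted counts.

Our proof never compares the paths of the two models. It rests on two observations.
\begin{itemize}
\item Each box contributes at most $1$ to each process, so a slowly growing number of boxes may be discarded. The remaining boxes have total probability $\pi\to0$. For any nonnegative function $F$ of their counts at $d$ given times,
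\begin{equation}\label{eq:intro}
\E F(\text{urn counts})\le(1-\pi)^{-d}\,\E F(\text{Poisson counts}).
\end{equation}
\item A functional limit theorem can be proved with $d$ fixed. Finite-dimensional distributions involve a fixed number of times, and Kolmogorov's tightness criterion involves two. Inequality~\eqref{eq:intro} handles the former because its constant tends to $1$, and the latter because $F$ may be unbounded.
\end{itemize}
All that is needed from the Poissonized model is then a covariance computation and a moment bound at integer times. The two components and the two kinds of signs are treated together.

Several ingredients are known. The idea of discarding the first boxes is due to \citet{BG09}, who combined it with a total variation bound of Le Cam and Michel to de-Poissonize at a single time. A general Poissonization principle for additive statistics was given by \citet{BJ22}. For $d=1$, inequality~\eqref{eq:intro} is the bound on the ratio of multinomial to Poisson probabilities in \citet[Section~3]{DSW21}; see also \citet{BR02}. We include its proof, which takes a few lines. Working at integer times follows \citep{CZ22}, and the covariance computation is essentially that of \citep{DW16}. What appears to be new is the use of~\eqref{eq:intro} to obtain tightness directly for the urn scheme. This is what removes the functional limit theorem for the Poissonized model, together with the change of time and the estimates that come with it.

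Section~\ref{sec:results} describes the model and states the theorems. Section~\ref{sec:Poi} contains the two facts about the Poissonized model. In Section~\ref{sec:dP} we prove~\eqref{eq:intro} and deduce the theorems.

\section{The randomized Karlin model and main results}\label{sec:results}

\subsection{The model and its decomposition}
Let $(Y_i)_{i\ge1}$ be i.i.d.\ with $\P(Y_i=k)=p_k$, where $p_1\ge p_2\ge\cdots$ and $\sum_kp_k=1$. The only assumption is that
\[
\nu(t):=\#\{k\ge1: p_k\ge 1/t\}=t^\alpha L(t),\quad t>0,
\]
with $\alpha\in(0,1)$ and $L$ slowly varying at infinity. In particular $0<p_k<1$ for all $k$. The normalization is $\sigma_n:=\nu(n)^{1/2}$. We always take $n\ge1/p_1$, so that $\sigma_n\ge1$.

Let $Y_{m,k}:=\sum_{i=1}^m\indd{Y_i=k}$ be the content of box $k$ after $m\ge0$ throws. Let $\varepsilon=(\varepsilon_k)_{k\ge1}$ be either a fixed element of $\{-1,1\}^\N$ or a \emph{Rademacher sequence}, meaning i.i.d.\ uniform signs independent of $(Y_i)_{i\ge1}$. The randomized occupancy and odd-occupancy processes are
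\[
Z^\varepsilon(m):=\sum_{k\ge1}\varepsilon_k\indd{Y_{m,k}\ne0},\qquad
U^\varepsilon(m):=\sum_{k\ge1}\varepsilon_k\indd{Y_{m,k}\text{ is odd}}.
\]
Their components are
\begin{align*}
Z_2^\varepsilon(m)&:=\sum_{k\ge1}\varepsilon_k\P(Y_{m,k}\ne0), & Z_1^\varepsilon&:=Z^\varepsilon-Z_2^\varepsilon,\\
U_2^\varepsilon(m)&:=\sum_{k\ge1}\varepsilon_k\P(Y_{m,k}\text{ is odd}), & U_1^\varepsilon&:=U^\varepsilon-U_2^\varepsilon.
\end{align*}

\subsection{Main results}
The following three theorems are those of \citep{DW16}. The space $D([0,1])$ carries the Skorohod topology, and $\dconv$ stands for weak convergence as $n\to\infty$.

\begin{theorem}\label{thm:Z}
If $\varepsilon$ is a Rademacher sequence, then in $D([0,1])^3$,
\[
\frac1{\sigma_n}\big(Z_1^\varepsilon(\floor{nt}),Z_2^\varepsilon(\floor{nt}),Z^\varepsilon(\floor{nt})\big)_{t\in[0,1]}\dconv\big(\Z_1(t),\Z_2(t),\Z(t)\big)_{t\in[0,1]}.
\]
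Here $\Z_1$ and $\Z_2$ are independent centered Gaussian processes, $\Z=\Z_1+\Z_2$, and for $0\le s\le t$,
\begin{align*}
\Cov(\Z_1(s),\Z_1(t))&=\Gamma(1-\alpha)\big((s+t)^\alpha-t^\alpha\big),\\
\Cov(\Z_2(s),\Z_2(t))&=\Gamma(1-\alpha)\big(s^\alpha+t^\alpha-(s+t)^\alpha\big),\\
\Cov(\Z(s),\Z(t))&=\Gamma(1-\alpha)s^\alpha.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:U}
If $\varepsilon$ is a Rademacher sequence, then in $D([0,1])^3$,
\[
\frac1{\sigma_n}\big(U_1^\varepsilon(\floor{nt}),U_2^\varepsilon(\floor{nt}),U^\varepsilon(\floor{nt})\big)_{t\in[0,1]}\dconv\big(\U_1(t),\U_2(t),\U(t)\big)_{t\in[0,1]}.
\]
Here $\U_1$ and $\U_2$ are independent centered Gaussian processes, $\U=\U_1+\U_2$, and for $0\le s\le t$,
\begin{align*}
\Cov(\U_1(s),\U_1(t))&=\Gamma(1-\alpha)2^{\alpha-2}\big((s+t)^\alpha-(t-s)^\alpha\big),\\
\Cov(\U_2(s),\U_2(t))&=\Gamma(1-\alpha)2^{\alpha-2}\big(s^\alpha+t^\alpha-(s+t)^\alpha\big),\\
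\Cov(\U(s),\U(t))&=\Gamma(1-\alpha)2^{\alpha-2}\big(s^\alpha+t^\alpha-(t-s)^\alpha\big).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:quenched}
For every fixed $\varepsilon\in\{-1,1\}^\N$, in $D([0,1])$,
\[
\Big(\frac{Z_1^\varepsilon(\floor{nt})}{\sigma_n}\Big)_{t\in[0,1]}\dconv(\Z_1(t))_{t\in[0,1]}
\quad\text{and}\quad
\Big(\frac{U_1^\varepsilon(\floor{nt})}{\sigma_n}\Big)_{t\in[0,1]}\dconv(\U_1(t))_{t\in[0,1]}.
\]
\end{theorem}

Up to constants, $\Z$ is a Brownian motion evaluated at $t^\alpha$, and $\U$ is a fractional Brownian motion with Hurst index $\alpha/2$. The decomposition of $\U$ is an instance of that of \citet{LN09}.

\begin{remark}
Apart from elementary facts on weak convergence, the proof uses the following three textbook results.

\emph{Potter's bounds} \citep[Theorem~1.5.6]{BGT87}. Let $R$ be regularly varying with index $\alpha$, and positive and non-decreasing on $[x_0,\infty)$, $x_0>0$. If $\gamma<\alpha<\beta$, there is a constant $C$ such that $C^{-1}(y/x)^\gamma\le R(y)/R(x)\le C(y/x)^\beta$ for $x_0\le x\le y$.

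\emph{Lindeberg's theorem}, for bounded summands. Sums of independent centered random vectors, bounded by constants $b_n\to0$, converge in law to $\mathcal N(0,\Sigma)$ if the covariance matrices of the sums converge to $\Sigma$. Infinite sums are allowed, since one can drop a tail of variance at most $1/n$.

\emph{Kolmogorov's criterion} \citep[Corollary~16.9]{Kal02}. Continuous $\R^2$-valued processes $X_n$ with $X_n(0)=0$ are tight in $C([0,1],\R^2)$ if $\E|X_n(t)-X_n(s)|^q\le C|t-s|^2$ for some $q,C>0$ and all $n,s,t$.
\end{remark}

\section{Poissonization}\label{sec:Poi}

\subsection{Notation and preliminary estimates}
We treat the two statistics together by setting
\[
\text{case (Z):}\quad f(j):=\indd{j\ne0},\ \ c:=1;\qquad\quad
\text{case (U):}\quad f(j):=\indd{j\text{ is odd}},\ \ c:=2.
\]
Put $\theta:=1$ if $\varepsilon$ is a Rademacher sequence, and $\theta:=0$ if $\varepsilon$ is fixed. We study the $\R^2$-valued process
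\[
G(m):=\sum_{k\ge1}\varepsilon_k\big(f(Y_{m,k})-\E f(Y_{m,k}),\ \theta\,\E f(Y_{m,k})\big),
\]
which is $(Z_1^\varepsilon,\theta Z_2^\varepsilon)$ or $(U_1^\varepsilon,\theta U_2^\varepsilon)$. Accordingly, $\G$ denotes $(\Z_1,\theta\Z_2)$ or $(\U_1,\theta\U_2)$. On $\R^2$, $|\cdot|$ is the maximum norm. Constants $C$ depend only on $(p_k)_{k\ge1}$ and may change from line to line.

Let $(N_k)_{k\ge1}$ be independent Poisson processes with rates $p_k$, independent of $\varepsilon$. Set
\[
a_k(t):=\E f(N_k(t))=\frac{1-e^{-cp_kt}}{c},\qquad V(t):=\sum_{k\ge1}(1-e^{-p_kt}).
\]
The following estimates are standard; the first one is due to \citet{Kar67}.

\begin{lemma}\label{lem:V}
As $t\to\infty$, $V(t)\sim\Gamma(1-\alpha)\nu(t)$. Moreover, $V(h)\le C(h/n)^{\alpha/2}\sigma_n^2$ for $1\le h\le n$.
\end{lemma}
\begin{proof}
We have $V(t)=\sum_k\int_0^{tp_k}e^{-y}dy=\int_0^\infty e^{-y}\nu(t/y)\,dy$. The ratio $\nu(t/y)/\nu(t)$ tends to $y^{-\alpha}$. By monotonicity and Potter's bounds it is at most $C\max(1,y^{-(1+\alpha)/2})$ for $t\ge1/p_1$. Dominated convergence gives the first claim. Thus $V$ is regularly varying with index $\alpha$ and $V(n)\le C\sigma_n^2$. Potter's bounds for $V$ on $[1,\infty)$ give the second claim.
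\end{proof}

We shall discard the first $K_n:=\floor{\sigma_n^{1/2}}\ge1$ boxes. This choice ensures that
\begin{equation}\label{eq:K}
\frac{K_n}{\sigma_n}\to0,\qquad \pi_n:=\sum_{k>K_n}p_k\to0,\qquad 1-\pi_n\ge p_1.
\end{equation}
For integers $m\ge0$, define
\begin{align*}
S_n(m)&:=\frac1{\sigma_n}\sum_{k>K_n}\varepsilon_k\big(f(Y_{m,k})-a_k(m),\ \theta a_k(m)\big),\\
\tilde S_n(m)&:=\frac1{\sigma_n}\sum_{k>K_n}\varepsilon_k\big(f(N_k(m))-a_k(m),\ \theta a_k(m)\big).
\end{align*}
Both series converge absolutely, because $a_k(m)\le mp_k$ and almost surely only finitely many counts are nonzero. The two processes have the same centering, so they are \emph{the same function} of the signs and of the respective counts. The summands of $\tilde S_n$ are independent and centered, for both kinds of $\varepsilon$.

\subsection{Gaussian limit and moment bound}

\begin{proposition}\label{prop:Poisson}
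The finite-dimensional distributions of $(\tilde S_n(\floor{nt}))_{t\in[0,1]}$ converge to those of $\G$. Moreover, with $q:=8/\alpha$, for all integers $0\le\ell<m\le n$,
\begin{equation}\label{eq:moment}
\E|\tilde S_n(m)-\tilde S_n(\ell)|^q\le C\Big(\frac{m-\ell}n\Big)^2.
\end{equation}
\end{proposition}
\begin{proof}
Write $I_k(m):=f(N_k(m))$.
\medskip

\noindent\emph{(i) Covariances.} For $\ell\le m$,
\begin{align}
\E\big(I_k(\ell)I_k(m)\big)&=\begin{cases}a_k(\ell)&\text{in case (Z)},\\ \frac12\big(a_k(\ell)+a_k(m)-a_k(m-\ell)\big)&\text{in case (U)},\end{cases}\label{eq:II}\\
a_k(\ell)a_k(m)&=c^{-1}\big(a_k(\ell)+a_k(m)-a_k(\ell+m)\big).\label{eq:aa}
\end{align}
In case (U) we used that $2xy=x+y-|x-y|$ for $x,y\in\{0,1\}$, and that $|I_k(m)-I_k(\ell)|=f(N_k(m)-N_k(\ell))$. If $m_n/n\to t\ge0$, then Lemma~\ref{lem:V} and the monotonicity of $V$ give
\[
\frac1{\sigma_n^2}\sum_{k>K_n}a_k(m_n)=\frac{V(cm_n)/c+O(K_n)}{\sigma_n^2}\to\Gamma(1-\alpha)c^{\alpha-1}t^\alpha.
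\]
Take $\ell=\floor{ns}$ and $m=\floor{nt}$ with $s\le t$, sum \eqref{eq:II} and \eqref{eq:aa} over $k>K_n$, and divide by $\sigma_n^2$. The limits are the stated covariances of $\Z$ and $\Z_2$ in case (Z), and of $\U$ and $\U_2$ in case (U). Their difference is the covariance of $\Z_1$ or $\U_1$.

Since $\varepsilon_k^2=1$, the $k$-th summand of $\sigma_n\tilde S_n$ has covariance $\eqref{eq:II}-\eqref{eq:aa}$ in its first coordinate, and $\theta^2a_k(\ell)a_k(m)$ in its second. The cross-covariances vanish because $\E I_k=a_k$. Hence the covariances of $\tilde S_n(\floor{n\,\cdot})$ converge to those of $\G$.
\medskip

\noindent\emph{(ii) Finite-dimensional convergence.} The summands of $\tilde S_n$ are bounded by $1/\sigma_n$, so Lindeberg's theorem applies. The two coordinates of the limit are jointly Gaussian and uncorrelated, hence independent.
\medskip

\noindent\emph{(iii) Moments.} Let $\eta_k:=I_k(m)-I_k(\ell)$. Then $|\eta_k|\le1$, and $\eta_k=0$ unless $N_k$ jumps in $(\ell,m]$. So $\sum_k\E\eta_k^2\le V(m-\ell)$. Each coordinate of $\sigma_n(\tilde S_n(m)-\tilde S_n(\ell))$ is a sum $\Delta=\sum_{k>K_n}\zeta_k$, with $\zeta_k=\varepsilon_k(\eta_k-\E\eta_k)$ or $\zeta_k=\theta\varepsilon_k\E\eta_k$. In both cases the $\zeta_k$ are independent and centered, $|\zeta_k|\le2$, and $\E\zeta_k^2\le\E\eta_k^2$.

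Put $v:=8V(m-\ell)$. Since $m-\ell\ge1$ and $V(1)\ge\sum_kp_k/2$, we have $v\ge4$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ and Fatou's lemma now give
\[
\E e^{\pm\Delta/\sqrt v}\le\prod_{k>K_n}\Big(1+\frac{\E\zeta_k^2}{v}\Big)\le e^{1/8}.
\]
Therefore $\E|\Delta|^q\le Cv^{q/2}\le C\sigma_n^q((m-\ell)/n)^{\alpha q/4}$ by Lemma~\ref{lem:V}, which is~\eqref{eq:moment}.
\end{proof}

\section{De-Poissonization}\label{sec:dP}

\subsection{A comparison inequality}

\begin{lemma}\label{lem:compare}
Let $A\subset\N$ satisfy $\pi:=\sum_{k\in A}p_k<1$, and let $0\le m_1\le\dots\le m_d$ be integers. Set $\mathbf Y:=(Y_{m_j,k})_{j\le d,\,k\in A}$ and $\mathbf N:=(N_k(m_j))_{j\le d,\,k\in A}$. For every measurable $F\ge0$,
\begin{equation}\label{eq:dom}
(1-\pi)^d\,\E F(\varepsilon,\mathbf Y)\le\E F(\varepsilon,\mathbf N).
\end{equation}
If $0\le F\le1$, then
\begin{equation}\label{eq:TV}
|\E F(\varepsilon,\mathbf Y)-\E F(\varepsilon,\mathbf N)|\le d\pi.
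\end{equation}
\end{lemma}
\begin{proof}
Applying~\eqref{eq:dom} to $F$ and to $1-F$ gives~\eqref{eq:TV}, because $1-(1-\pi)^d\le d\pi$. In proving~\eqref{eq:dom} we may fix $\varepsilon$, by independence. Both arrays take values in the countable set of finitely supported integer arrays, and in both models the counts have independent stationary increments in time. It is therefore enough to show, with $u:=1-\pi$, that
\begin{equation}\label{eq:point}
u\,\P(Y_{m,k}=y_k,\ k\in A)\le\P(N_k(m)=y_k,\ k\in A)
\end{equation}
for all nonnegative integers $m$ and $(y_k)_{k\in A}$ with $i:=\sum_{k\in A}y_k\le m$.

For $i=0$, this follows from $u^m\le e^{-m\pi}$. Suppose $i\ge1$, and let $r:=m-i+1$, so that $1\le r\le m$. With $w:=\prod_{k\in A}p_k^{y_k}/y_k!$, the two sides of~\eqref{eq:point} are $u^rw\,m!/(r-1)!$ and $m^ie^{-m\pi}w$. Since $x^re^{-x}$ is maximal at $x=r$, their ratio is
\[
\frac{(mu)^re^{-mu}}{(r-1)!}\cdot\frac{(m-1)!}{m^me^{-m}}\le\frac{g(r)}{g(m)},\qquad\text{where } g(j):=\frac{j^je^{-j}}{(j-1)!}.
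\]
This is at most $1$, because $g(j+1)/g(j)=(1+1/j)^{j+1}/e\ge1$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:Z}, \ref{thm:U} and~\ref{thm:quenched}]
Let $X_n$ be the continuous process on $[0,1]$ that equals $S_n(m)$ at $m/n$, for $m=0,\dots,n$, and is linear in between.
\medskip

\noindent\emph{(i) Approximation.} By~\eqref{eq:TV} with $A=\{k\}$ and $d=1$, we have $|\E f(Y_{m,k})-a_k(m)|\le p_k$. Each discarded box contributes at most $1$ to $G$, so $|G(m)-\sigma_nS_n(m)|\le K_n+1$. Next, a ball changes only one count, and $0\le a_k(m+1)-a_k(m)\le p_k$. Thus $\sigma_n|S_n(m+1)-S_n(m)|\le2$. This gives the deterministic bounds
\begin{equation}\label{eq:approx}
|X_n(t)-S_n(\floor{nt})|\le\frac2{\sigma_n},\qquad
\Big|X_n(t)-\frac{G(\floor{nt})}{\sigma_n}\Big|\le\frac{K_n+3}{\sigma_n},\qquad t\in[0,1],
\end{equation}
which tend to $0$ by~\eqref{eq:K}.
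\medskip

\noindent\emph{(ii) Finite-dimensional convergence.} Fix $t_1\le\dots\le t_d$ in $[0,1]$. By~\eqref{eq:TV} with $A=\{k:k>K_n\}$, the laws of $(S_n(\floor{nt_j}))_{j\le d}$ and $(\tilde S_n(\floor{nt_j}))_{j\le d}$ are within $d\pi_n\to0$ in total variation. By Proposition~\ref{prop:Poisson} and~\eqref{eq:approx}, the finite-dimensional distributions of $X_n$ converge to those of $\G$.
\medskip

\noindent\emph{(iii) Tightness.} Apply~\eqref{eq:dom} with the same $A$ and $d=2$. By \eqref{eq:K} and~\eqref{eq:moment}, for integers $0\le\ell<m\le n$,
\[
\E|S_n(m)-S_n(\ell)|^q\le p_1^{-2}\,\E|\tilde S_n(m)-\tilde S_n(\ell)|^q\le C\Big(\frac{m-\ell}{n}\Big)^2.
\]
In other words,
\begin{equation}\label{eq:Kolm}
\E|X_n(t)-X_n(s)|^q\le C|t-s|^2
\end{equation}
when $s$ and $t$ are multiples of $1/n$. If $s$ and $t$ lie in one interval $[m/n,(m+1)/n]$, then by linearity the left-hand side is at most $C(n|t-s|)^qn^{-2}\le C|t-s|^2$, as $q\ge2$. Any other interval $[s,t]$ splits into at most three intervals of these two kinds. So~\eqref{eq:Kolm} holds for all $s,t\in[0,1]$, and $(X_n)$ is tight by Kolmogorov's criterion.
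\medskip

By (ii) and (iii), $\G$ has a continuous version and $X_n\dconv\G$ in $C([0,1],\R^2)$. The map $(x,y)\mapsto(x,y,x+y)$ is continuous from this space to $D([0,1])^3$, and the Skorohod distance is at most the uniform one. Hence, by~\eqref{eq:approx}, the image of $G(\floor{n\,\cdot})/\sigma_n$ under this map converges weakly to the image of $\G$. For $\theta=1$, this is Theorem~\ref{thm:Z} in case (Z) and Theorem~\ref{thm:U} in case (U). For $\theta=0$, the first coordinate gives Theorem~\ref{thm:quenched}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bahadur(1960)]{Bah60}
Bahadur, R.~R. (1960).
On the number of distinct values in a large sample from an infinite discrete distribution.
\emph{Proc. Nat. Inst. Sci. India Part A}, 26(suppl.~II):67--75.

\bibitem[Barbour and Gnedin(2009)]{BG09}
Barbour, A.~D. and Gnedin, A.~V. (2009).
Small counts in the infinite occupancy scheme.
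\emph{Electron. J. Probab.}, 14:365--384. arXiv:0809.4387.

\bibitem[Bingham et~al.(1987)]{BGT87}
Bingham, N.~H., Goldie, C.~M., and Teugels, J.~L. (1987).
\emph{Regular variation}. Cambridge University Press, Cambridge.

\bibitem[Borisov and Jetpisbaev(2022)]{BJ22}
Borisov, I. and Jetpisbaev, M. (2022).
Poissonization principle for a class of additive statistics.
\emph{Mathematics}, 10(21):4084.

\bibitem[Borisov and Ruzankin(2002)]{BR02}
Borisov, I.~S. and Ruzankin, P.~S. (2002).
Poisson approximation for expectations of unbounded functions of independent random variables.
\emph{Ann. Probab.}, 30(4):1657--1680.

\bibitem[Chebunin and Kovalevskii(2016)]{CK16}
Chebunin, M. and Kovalevskii, A. (2016).
Functional central limit theorems for certain statistics in an infinite urn scheme.
\emph{Statist. Probab. Lett.}, 119:344--348. arXiv:1606.08044.

\bibitem[Chebunin and Zuyev(2022)]{CZ22}
Chebunin, M. and Zuyev, S. (2022).
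Functional central limit theorems for occupancies and missing mass process in infinite urn models.
\emph{J. Theoret. Probab.}, 35:1--19. arXiv:1906.10949.

\bibitem[D\"umbgen et~al.(2021)]{DSW21}
D\"umbgen, L., Samworth, R.~J., and Wellner, J.~A. (2021).
Bounding distributional errors via density ratios.
\emph{Bernoulli}, 27(2):818--852. arXiv:1905.03009.

\bibitem[Durieu et~al.(2020)]{DSW20}
Durieu, O., Samorodnitsky, G., and Wang, Y. (2020).
From infinite urn schemes to self-similar stable processes.
\emph{Stochastic Process. Appl.}, 130(4):2471--2487. arXiv:1710.08058.

\bibitem[Durieu and Wang(2016)]{DW16}
Durieu, O. and Wang, Y. (2016).
From infinite urn schemes to decompositions of self-similar Gaussian processes.
\emph{Electron. J. Probab.}, 21, paper no.~43. arXiv:1508.01506.

\bibitem[Garza and Wang(2024)]{GW25}
Garza, J. and Wang, Y. (2024).
A functional central limit theorem for weighted occupancy processes of the Karlin model.
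arXiv:2412.02160.

\bibitem[Gnedin et~al.(2007)]{GHP07}
Gnedin, A., Hansen, B., and Pitman, J. (2007).
Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws.
\emph{Probab. Surv.}, 4:146--171.

\bibitem[Kallenberg(2002)]{Kal02}
Kallenberg, O. (2002).
\emph{Foundations of modern probability}, second edition. Springer, New York.

\bibitem[Karlin(1967)]{Kar67}
Karlin, S. (1967).
Central limit theorems for certain infinite urn schemes.
\emph{J. Math. Mech.}, 17:373--401.

\bibitem[Lei and Nualart(2009)]{LN09}
Lei, P. and Nualart, D. (2009).
A decomposition of the bifractional Brownian motion and some applications.
\emph{Statist. Probab. Lett.}, 79(5):619--624.

\bibitem[Wang(2026)]{Wan26}
Wang, Y. (2026).
On central limit theorems for the Ewens--Pitman model.
arXiv:2603.16431.

\end{thebibliography}
\end{document}
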